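\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Black hole horizon and space-time foam without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We let the Brans-Dicke field fluctuate from point to point over the
horizon of a black hole. For every analytic profile of small amplitude
we construct an exact static vacuum solution, from flat infinity down to
the singular surface that replaces the horizon. For fluctuations of
Planck size we derive, and justify rigorously, an elliptic equation for
the position of the wormhole throat.
\end{abstract}
\bigskip\noindent
PACS numbers: \; 04.20.Dw , 04.20.Ex , 04.50.Kd
\newpage

In Wheeler's picture of space-time foam [1] the geometry fluctuates
differently at different places. Near a black hole of mass $M$ the
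fluctuations are expected to matter over proper distances
$\sqrt{Ml_P}$, far above the Planck length $l_P$ [2,3].

Agnese and La Camera [4] obtained this scale from an exact model, the
static spherical solution of Brans-Dicke theory [5,6] with
post-Newtonian parameter $\gamma=1\pm l_P/M$. For $\gamma<1$ the horizon
becomes a singularity of zero area. For $\gamma>1$ it becomes a
singularity of infinite area, lying a distance of order $\sqrt{Ml_P}$
behind a throat. Their fluctuation is a single number, the same over the
whole horizon.

Less is known when the fluctuation depends on position. Chase's theorem
[7] excludes a regular horizon, but does not construct what takes its
place. Solutions with scalar multipoles can be written down in axial
symmetry, where Weyl's method makes the equations linear [8--10]. Without
symmetry, static vacuum fields with given multipoles have been
constructed only near infinity [11,12], and the theory of Kasner-like
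singularities in [13,14] is cosmological. We know of no earlier work that
joins flat infinity to the remnant of the horizon without a spatial
symmetry.

In this letter we replace the number of Ref.~[4] by an arbitrary
real-analytic function on the sphere. We prove that the full nonlinear
equations have a solution on the whole exterior, and that no open patch
of the horizon survives. The two singularities of Ref.~[4] can then occur
side by side in one space-time. The distance of the throat is no longer
given by a local formula, but by a nonlinear equation on the sphere.

We start from the Jordan frame action (in units $G_0=c=1$)
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[\Phi R-\frac\omega\Phi
\nabla^\mu\Phi\nabla_\mu\Phi\Big],\qquad |\omega|>2,
\end{equation}
and put
\begin{equation}
\sigma=\operatorname{sign}(2\omega+3),\qquad
\alpha=|2\omega+3|^{-1/2}<1,\qquad \Phi=e^{2\sigma\alpha\phi}.
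\end{equation}
Following Israel [15], we use the gravitational potential $-x$ as radial
coordinate. With lengths in units of $M$ the line element is
\begin{equation}\label{metric}
\begin{split}
&ds^2=\Phi^{-1}\big(-e^{-2x}dt^2+e^{2x}h\big),\\
&h=N^2dx^2+Ng,\qquad N=\frac{e^{-2w}}{\sinh^2x}.
\end{split}
\end{equation}
Here $0<x<\infty$, and from now on $g(x)$ is a metric on $S^2$ with the
same area form as the unit round metric $g_0$. The symbols $\nabla$,
$\Delta$, $\dv$ and the average $\langle\cdot\rangle$ refer to $g_0$. The
Schwarzschild solution is $\phi=w=0$, $g=g_0$, with infinity at $x=0$ and
the horizon at $x=\infty$.

The Einstein frame metric $\Phi\,ds^2$ must have Ricci tensor
$2\sigma\,d\phi^2$, so the static field equations take the usual form
\begin{equation}\label{field}
E:=\operatorname{Ric}(h)-2\,dx^2-2\sigma\,d\phi^2=0,\qquad
\Delta_hx=\Delta_h\phi=0 .
\end{equation}
The condition on the area form gives $\Delta_hx=0$. Below, a prime is
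$\partial_x$, $d$ acts along the sphere, and
\[
A=\tfrac12g^{-1}g',\qquad y=-\frac{N'}{2N}=\coth x+w'.
\]
The spheres of constant $x$ have shape operator $K=(A-y)/N$ in $h$, with
$\tr A=0$. The Gauss-Codazzi decomposition of (\ref{field}) gives
\begin{subequations}\label{sys}
\begin{align}
&\phi''+\dv(Ng^{-1}d\phi)=0,\label{ea}\\
&y'+y^2=1+\sigma\phi'^2+\tfrac12\tr A^2+\tfrac12\Delta_gN,\label{eb}\\
&g''-g'g^{-1}g'=4N\big[\nabla^gdw-\sigma\,d\phi\otimes d\phi\big]^\circ,
\label{ec}\\
&y'=-N\big(\mathcal K_g+2\Delta_gw-2|dw|_g^2-\sigma|d\phi|_g^2\big),
\label{ed}\\
&N\big(\dv_{Ng}K-d\tr K\big)=2\sigma\phi'\,d\phi .\label{ee}
\end{align}
\end{subequations}
Here $\mathcal K_g$ is the Gauss curvature and $^\circ$ denotes the
$g$-tracefree part. The last four equations are, in order, the normal,
tangential tracefree, tangential trace and mixed parts of $E=0$.

The fluctuation is described by a real function
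$a=\sum_ja_j\not\equiv0$, where $a_j$ is a spherical harmonic of degree
$j$. Write $|\cdot|_2$ for the Sobolev norm of $H^2(S^2)$ and set
$\|a\|_s=\sum_je^{sj}|a_j|_2$. This is finite for some $s\in(0,1]$
exactly when $a$ is real-analytic. Our first result is the following.

\medskip\noindent\textbf{(A)} {\itshape There is an absolute constant
$c_0>0$ such that, for
\begin{equation}\label{small}
0<|\eps|\le c_0\,s^{10}/\|a\|_s ,
\end{equation}
Equations (\ref{sys}) have a smooth solution on $(0,\infty)\times S^2$,
given by a convergent power series in $\eps$ about the Schwarzschild
solution, with these properties.

(i) It is asymptotically flat, with Einstein frame mass $M$ and scalar
charge $\eps\langle a\rangle M$. Any spatial isometry preserving $x$ and
$\phi$ is an element of $O(3)$ preserving $a$.

(ii) As $x\to\infty$, the fields $\phi'$, $y$, $A$ tend to real-analytic
limits $\psi$, $y_\infty$, $A_\infty$ on $S^2$. They obey the Kasner
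relation $y_\infty^2=1+\sigma\psi^2+\frac12\tr A_\infty^2$, and
\begin{equation}\label{lim}
\psi=\eps a+O(\eps^3),\quad A_\infty=O(\eps^2),\quad
y_\infty=1+\tfrac12\sigma\eps^2a^2+O(\eps^4).
\end{equation}

(iii) The proper distance $L$ to the surface $x=\infty$, measured along
the $x$-lines, is finite. Along each line the Jordan frame scalar
curvature satisfies
\begin{equation}\label{curv}
RL^2\longrightarrow
\frac{4\alpha^2\omega\,\psi^2}{(2y_\infty-1+\sigma\alpha\psi)^2}.
\end{equation}
The limit is nonzero on an open dense subset of $S^2$ of full measure.}
\medskip

We construct the solution first for $x\le x_1$, with $x_1$ large, and
then continue it to $x=\infty$. Both steps use majorants with a shrinking
radius, an idea familiar from the Cauchy-Kovalevskaya theorem [16]. The
letter $C$ denotes absolute constants. Constants implied by $O(\cdot)$
may depend on $a$ and $s$.

Say that a tensor field on $S^2$ has degree at most $n$ if it lies in the
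sum of the representations of the rotation group of spin at most $n$.
Degrees add under products and are not raised by contraction or by
$\nabla$. Moreover
\begin{equation}\label{bern}
|T\otimes T_1|_2\le C|T|_2|T_1|_2,\qquad
|\nabla T|_2\le C(1+n)|T|_2\quad(\deg T\le n).
\end{equation}
The first bound is the algebra property of $H^2$. The second holds
because $\nabla T$ is a combination, with fixed smooth coefficients, of
$T$ and its Lie derivatives along the three rotations, and each of these
derivatives has norm at most $n|T|_2$.

For the first step put
\[
\zeta=\tanh\frac x2,\quad D=\zeta\partial_\zeta=\sinh x\,\partial_x,\quad
\beta=\cosh x-1=2\sum_{i\ge1}\zeta^{2i},\quad \chi=g-g_0 .
\]
Multiplied by $\sinh^2x$, Equations (\ref{ea})--(\ref{ec}) become
\begin{subequations}\label{far}
\begin{align}
&(D^2-D+\Delta)\phi-\beta D\phi=f_\phi,\label{fa}\\
&(D^2+D+\Delta)w+\beta Dw=f_w,\label{fb}\\
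&(D^2-D)\chi-\beta D\chi=4\nabla dw-2g_0\Delta w+f_\chi,\label{fc}
\end{align}
\end{subequations}
where the following terms are at least quadratic in $u=(\phi,w,\chi)$:
\begin{align*}
f_\phi&=-\dv\big[(e^{-2w}g^{-1}-g_0^{-1})\,d\phi\big],\\
f_w&=\sigma(D\phi)^2-(Dw)^2+\tfrac18\tr(g^{-1}D\chi)^2
+e^{-2w}\big(2|dw|_g^2-\Delta_gw\big)+\Delta w,\\
f_\chi&=D\chi\,g^{-1}D\chi
+4e^{-2w}\big[\nabla^gdw-\sigma\,d\phi\otimes d\phi\big]^\circ
-4\nabla dw+2g_0\Delta w .
\end{align*}
To keep track of degrees, replace $a$ by $\sum\lambda^ja_j$; at the end
we set $\lambda=1$. We seek a series
\begin{equation}\label{series}
u=\sum\eps^m\lambda^n\zeta^k\,u_{mnk},\qquad
m\ge1,\quad k\ge m+n,\quad \deg u_{mnk}\le n .
\end{equation}
All the operations in (\ref{far}) preserve this form. At first order in
$\eps$ we take
\begin{equation}\label{first}
w_1=0,\qquad \chi_1=0,\qquad \phi_1=\sum_j\lambda^ja_j\,Q_j(\coth x),
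\end{equation}
where $Q_j$ is the Legendre function of the second kind. As a function of
$x$ it solves $Q_j''=j(j+1)Q_j/\sinh^2x$. Its series in $\zeta$ starts
with a positive multiple of $\zeta^{j+1}$, so by (\ref{fa}) all its
coefficients are nonnegative. Also $Q_j$ equals $xP_j(\coth x)$ plus a
polynomial in $\coth x$. Hence $Q_j'$ is nondecreasing with limit $1$,
and
\begin{equation}\label{Qb}
0\le DQ_j\le\sinh x\le(1-\zeta)^{-1}.
\end{equation}

Now fix $m\ge2$ and $n$. The terms $f$ at order $\eps^m$ involve only
lower orders. Let $c_k$ be the coefficients of one unknown in (\ref{far})
and $r_k$ those of the corresponding right-hand side. Then
\[
\mu_kc_k=\pm2\sum_{i\ge1}(k-2i)\,c_{k-2i}+r_k .
\]
On harmonics of degree $j\le n$ the multiplier $\mu_k$ is
$(k-j-1)(k+j)$, $(k-j)(k+j+1)$ or $k(k-1)$ in the three cases. Each is at
least $k(k-n-1)$, which is positive since $k\ge m+n$. There is therefore
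no resonance, and the series is uniquely determined. By uniqueness $\phi$
is odd in $\eps$, while $w$ and $\chi$ are even. We claim that
\begin{equation}\label{lin}
k|c_k|_2\le T_k:=\frac1{m-1}\sum_{k'\le k}|r_{k'}|_2 .
\end{equation}
Indeed the sum over $i$ has at most $(k-n-m)/2$ nonzero terms, so by
induction on $k$
\[
(k-n-1)\,k|c_k|_2\le(k-n-m)T_k+(m-1)T_k=(k-n-1)T_k .
\]

To prove convergence consider the majorant
\[
Z=\sum_m\eps^mZ_m(\zeta)=\sum\eps^me^{sn}\zeta^k
\big(k|\phi_{mnk}|_2+k^2|w_{mnk}|_2+k|\chi_{mnk}|_2\big).
\]
Since $1+n\le k$, the series $CZ$ majorizes $u$, $Du$, $\nabla u$ and
$\nabla^2w$, while $C\,DZ$ majorizes $\nabla^2\phi$. No second derivative
of $\chi$ occurs in the terms $f$. Thus $f_w$ and $f_\chi$ are majorized
by $CZ^2/(1-CZ)$. It follows that $f_\phi$, $Df_w$ and $f_\chi$ are all
majorized by $CZ\,DZ/(1-CZ)$.

Each use of (\ref{lin}) multiplies a majorant by
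$(m-1)^{-1}(1-\zeta)^{-1}$. The extra $D$ on $w$ costs one more factor
$(1-\zeta)^{-1}$, and so does the insertion of $w$ in (\ref{fc}). Since
$m\le2(m-1)$, we obtain, for $\eps\ge0$ and $0\le\zeta<1$,
\begin{equation}\label{maj}
\eps\,\partial_\eps Z\le\eps Z_1+C(1-\zeta)^{-3}Z\,DZ
\qquad\text{whenever } CZ\le\tfrac12 .
\end{equation}
We apply this to the truncations of $Z$ in $m$, which obey the same
inequality and are finite for $\zeta<1$ by induction.

Let $0<\xi<1$ and $B=4\|a\|_s/\xi$. By (\ref{Qb}), $Z_1\le B$ for
$\zeta\le1-\xi/4$. Follow $Z$ along the curve
$\zeta=(1-\xi/4)\exp(-C_*B\xi^{-3}\eps)$, with $C_*$ a large absolute
constant. As long as $Z\le2B\eps$ and $B\eps$ is small, the decrease of
$\zeta$ compensates the last term of (\ref{maj}), so $dZ/d\eps\le B$. By
continuity $Z\le B\eps$ along the curve, uniformly in the truncation.
Hence, for every sufficiently small absolute constant $c_1$,
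\begin{equation}\label{farb}
Z(\rho,1-\xi/2)\le4c_1,\qquad \rho:=c_1\xi^5/\|a\|_s .
\end{equation}
The series (\ref{series}) therefore converges, with all derivatives in
$\zeta$ and on the sphere, for $|\eps|\le\rho$, $|\lambda|\le1$ and
$|\zeta|<1-\xi/2$.

Equations (\ref{ed}) and (\ref{ee}) have not been imposed, and we now
show that they hold. Since $k\ge m$, we have $\phi=O(x)$ and
$w,\chi=O(x^2)$ at $x=0$. The trace of (\ref{ec}) gives $(\tr A)'=0$, so
$g$ has the required area form. By (\ref{eb}) and (\ref{ec}), the only
components of $E$ that can be nonzero are $E_{xA}=p_A$ and
$E_{AB}=-q\,g_{AB}$, for some one-form $p$ and function $q$. As $x$ and
$\phi$ are harmonic, $E-\frac12(\tr_hE)h$ is divergence free, that is
\begin{equation}\label{bianchi}
p'=q\,dN,\qquad q'=-\dv(g^{-1}p)+2g^{-1}(dw,p).
\end{equation}
The coefficients are regular at $x=0$, because $dN=-2N\,dw=O(1)$. Now $p$
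is the difference of the two sides of (\ref{ee}), and is $O(x)$. The
difference of the two sides of (\ref{ed}) is $-Nq$, and it is $O(1)$, so
$q=O(x^2)$. By (\ref{bianchi}) all Taylor coefficients of $p$ and $q$ in
$x$ vanish, and hence $E=0$.

For the second step we use (\ref{ea}), (\ref{ec}) and (\ref{ed}) as
evolution equations. The coefficient of $\eps^m\lambda^n$ obeys a linear
ordinary differential equation, analytic for $x>0$, in the
finite-dimensional space of fields of degree at most $n$. It therefore
extends analytically to all $x>0$. By analytic continuation all of
(\ref{sys}), and the condition on the area form, continue to hold order
by order. Only convergence has to be proved.

Truncate the series at any finite order in $\eps$ and $\lambda$. For a
decreasing function $\bar s(x)>0$ put
\[
\|T\|=\sum\rho^me^{(1+n)\bar s(x)}|T_{mn}(x)|_2,
\]
and let $\Lambda$ multiply $T_{mn}$ by $1+n$. With $v=(\phi',w',A)$ and
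$b=e^{-2x/3}$ define
\[
X=\|v\|+b\|\Lambda u\|,\qquad Y=\|\Lambda v\|+b\|\Lambda^2u\| .
\]
Suppose that $\|v\|+\|\Lambda u\|<\delta$ at some $x_1\ge1$, with
$\delta$ small, and that $X\le\delta$ on $[x_1,x]$. Integrating $\phi'$,
$w'$, $g'=2gA$ and $(g^{-1})'=-2Ag^{-1}$ gives
\begin{equation}\label{growth}
\|u\|+\|e^{-2w}\|+\|g\|+\|g^{-1}\|\le Ce^{C\delta x}.
\end{equation}
By the evolution equations, each term of $v'\sinh^2x$ is a polynomial in
$e^{-2w}$, $g$, $g^{-1}$, multiplied by $\nabla^2u$,
$\nabla u\otimes\nabla u$, $\chi$ or $e^{-2w}-1$. Also
$u'=(\phi',w',2gA)$. Therefore
\begin{align}
&\|v'\|\le Ce^{(C\delta-2)x}\big(\|\Lambda^2u\|+\|\Lambda u\|^2\big)
\le Ce^{(C\delta-2/3)x}\,Y,\label{vp}\\
&b\|\Lambda u'\|\le Ce^{(C\delta-2/3)x}\,Y+C\delta\,b\|\Lambda u\| .
\end{align}
Fix an absolute $\delta$ with $C\delta\le1/6$ for all the constants $C$
that occur here and below. The last term is then absorbed by
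$b'=-\frac23b$, and
\[
X'\le\big(\bar s'+C_1e^{-x/2}\big)Y,
\]
with $C_1\ge1$ independent of $x_1$ and of the truncation. We choose
\[
\bar s'=-C_1e^{-x/2},\qquad \bar s(x_1)=s,\qquad
e^{-x_1/2}=\frac s{8C_1}.
\]
Then $\bar s\ge3s/4$ for all $x\ge x_1$ and $X$ cannot increase, so the
bound $X\le\delta$ holds up to $x=\infty$. The assumption at $x_1$
follows from (\ref{farb}), with $\xi=1-\tanh(x_1/2)$ and $c_1$ small.
Since $\xi\ge e^{-x_1}=(s/8C_1)^2$, we have
$\rho\ge c_0s^{10}/\|a\|_s$. This proves existence in the range
(\ref{small}).

We turn to the properties of the solution. In terms of $r=1/x$,
\[
h=\big(1+O(r^{-2})\big)dr^2+r^2\big(g_0+O(r^{-2})\big),\qquad
\phi=\eps\langle a\rangle/r+O(r^{-2}),
\]
which gives the asymptotics in (i). An isometry preserving $x$ and $\phi$
maps $x$-lines to $x$-lines. It thus acts as a fixed map of $S^2$, which
preserves $g(0)=g_0$. By (\ref{series}) and (\ref{first}), the
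coefficient of $\zeta^{j+1}$ in the $j$-th harmonic of $\phi$ is a
nonzero multiple of $\eps a_j$. The map therefore preserves $a$.

For (ii), lower the exponent in the norm from $3s/4$ to $s/2$. This
absorbs any power of $\Lambda$, so (\ref{growth}) and the first
inequality of (\ref{vp}) give $\|v'\|=O(e^{-3x/2})$. The limits exist in
this norm and are thus real-analytic. By the parity in $\eps$, for
$x\ge x_1$,
\begin{equation}\label{rate}
\begin{split}
&\phi'=\psi+O(\eps e^{-3x/2}),\qquad
A=A_\infty+O(\eps^2e^{-3x/2}),\\
&w'=y_\infty-1+O(\eps^2e^{-3x/2}).
\end{split}
\end{equation}
These estimates may be differentiated on the sphere and, by the evolution
equations, in $x$. The Kasner relation is the limit of (\ref{eb}).
Together with parity and $Q_j'\to1$ it gives (\ref{lim}).

For (iii), the element of length along the $x$-lines is $\bar N\,dx$,
with $\bar N=\Phi^{-1/2}e^xN$. The ratio $-\bar N'/\bar N$ tends to
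$2y_\infty-1+\sigma\alpha\psi$, which differs from $1$ by at most
$C\delta$. Hence $L$ is finite and $\bar N/L$ has the same limit. The
trace of the Brans-Dicke equations is
$R=\omega\,\Phi^{-2}\nabla^\mu\Phi\nabla_\mu\Phi$, or
\begin{equation}\label{R}
R\bar N^2=4\alpha^2\omega\big(\phi'^2+N|d\phi|_g^2\big),
\end{equation}
and (\ref{curv}) follows. If $\psi$ vanished identically, then
$\langle\phi\phi'\rangle$ would tend to zero at both ends. But
$\langle\phi\phi'\rangle'=\langle\phi'^2+N|d\phi|_g^2\rangle$, so $\phi$
would vanish, contrary to $\eps a\not\equiv0$. Being analytic, $\psi$
vanishes only on a closed set of measure zero. This completes the proof
of (A).

When $a=1$ the solution is $\phi=\eps x$, $g=g_0$ and
$N=y_\infty^2/\sinh^2(y_\infty x)$, with $y_\infty^2=1+\sigma\eps^2$. For
$\eps=\alpha$ this is exactly the metric of Ref.~[4], with
$\gamma=(1+\omega)/(2+\omega)$ and Keplerian mass $My_\infty^2$. We now
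give the fluctuation the same Planck size as there, but keep the profile
$a$ arbitrary:
\begin{equation}\label{planck}
\eps=\alpha=\sqrt{\frac{l_P}{2M}},\qquad\text{so that}\quad
\gamma=1-\sigma\frac{l_P}M+O\Big(\frac{l_P^2}{M^2}\Big).
\end{equation}
By a throat we mean a strictly stable minimal sphere of the Jordan frame
slice $t=\text{const}$ which encloses the singular surface. The geometry
is governed by the function
\begin{equation}
F=-\sigma\,a\,(a+2),
\end{equation}
and our second result is the following.

\medskip\noindent\textbf{(B)} {\itshape Fix $a$ and $\sigma$, and let
$l_P/M$ be sufficiently small.

(i) As $x\to\infty$, the area element of the spheres of constant $x$
changes at the logarithmic rate $\eps^2F+O(\eps^4)$. Outside a set on
which $F=O(\eps^2)$, it thus tends to zero where $F<0$ and to infinity
where $F>0$.

(ii) If $F<0$ everywhere, the slice contains no closed minimal surface.

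(iii) Let $\ell$ be a fixed positive solution on $S^2$ of
\begin{equation}\label{throat}
(1-\Delta)\,\ell=\frac{2F}{\ell}
\end{equation}
for which the operator $1-\Delta+2F/\ell^2$ is positive definite. Then
there is a throat whose proper distance from the singular surface, in the
direction $\theta$, is
\begin{equation}\label{L}
L(\theta)=\sqrt{Ml_P}\,\Big[\ell(\theta)+O\big(\sqrt{l_P/M}\,\big)\Big].
\end{equation}

(iv) If $F\ge0$ and $F\not\equiv0$, Equation (\ref{throat}) has exactly
one positive solution. It meets the condition in (iii), and
\begin{equation}\label{sharp}
\big\langle\sqrt{2F}\,\big\rangle\le\langle\ell\rangle
\le\sqrt{\langle2F\rangle}\,.
\end{equation}
Either equality holds if and only if $F$ is constant.}
\medskip

To prove this, write the area element as $e^W=\Phi^{-1}e^{2x}N$ times the
round one. Then
\begin{equation}\label{W}
W'+\frac4{e^{2x}-1}=-2w'-2\sigma\eps\phi'
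=\eps^2F+O\big(\eps^4+\eps^2e^{-3x/2}\big).
\end{equation}
The last form follows from (\ref{lim}) and (\ref{rate}) for $x\ge x_1$,
and from (\ref{farb}) for $x\le x_1$. This proves (i).

If $F<0$ everywhere, the right-hand side of (\ref{W}) is negative beyond
a fixed value of $x$, and is $O(\eps^2)$ before it. Hence $W'<0$ for all
$x$, and every sphere of constant $x$ has positive mean curvature towards
infinity. A closed minimal surface would touch one of these spheres from
inside, at its smallest value of $x$. The maximum principle forbids this,
which proves (ii).

For (iii), the area of a graph $x=\tau(\theta)$ is $\int e^WJ$, with
$J=(1+N|d\tau|_g^2)^{1/2}$. Its variational derivative with respect to
$\tau$ is
\begin{equation}\label{EL}
e^W\Big[W'J+\frac{(Ng^{-1})'(d\tau,d\tau)}{2J}\Big]
-\dv\Big(\frac{e^WN}J\,g^{-1}d\tau\Big),
\end{equation}
with all fields evaluated on the graph. Substitute
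$e^{-\tau}=\eps z/\sqrt8$, where $z$ ranges over a small
$C^{2,1/2}$ neighbourhood of $\ell$. At these values of $x$ the fields
$w$, $\chi$ and $\eps\phi$ are $O(\eps^2|\log\eps|)$, by (\ref{rate}).
Consequently
\begin{align*}
&e^W=4+O(\eps),\qquad J=1+O(\eps^2),\qquad
W'=\eps^2\big(F-\tfrac12z^2\big)+O(\eps^3),\\
&Ng^{-1}=\tfrac12\eps^2z^2g_0^{-1}+O(\eps^3),\qquad
(Ng^{-1})'=-\eps^2z^2g_0^{-1}+O(\eps^3),
\end{align*}
and these expansions may be differentiated. Since $d\tau=-dz/z$, the
expression (\ref{EL}) equals
\[
2\eps^2\big[2F-z^2-|dz|^2+\dv(z\,dz)+O(\eps)\big].
\]
The variational derivative with respect to $z$ is therefore
\begin{equation}
2\eps^2\Big[(1-\Delta)z-\frac{2F}z+O(\eps)\Big],
\end{equation}
where the remainder is $O(\eps)$ as a $C^1$ map from $C^{2,1/2}$ to
$C^{0,1/2}$. At $\eps=0$ the bracket vanishes for $z=\ell$, and its
linearization there is the invertible operator $1-\Delta+2F/\ell^2$. The
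implicit function theorem gives a minimal graph with $z=\ell+O(\eps)$.
Its second variation is $2\eps^2$ times that operator, with coefficients
changed by $O(\eps)$, so it is strictly stable.

On the graph $\bar N=\sqrt2\,\eps z\,(1+O(\eps))$, and behind it
$\bar N'/\bar N=-1+O(\eps^2)$. Thus $L=\sqrt2\,\eps\,(\ell+O(\eps))$ in
units of $M$, which is (\ref{L}).

For (iv) we use sub- and supersolutions, as is usual for such singular
equations [17]. By the strong maximum principle $(1-\Delta)^{-1}F>0$. A
small multiple of this function is a subsolution of (\ref{throat}) and a
large constant is a supersolution, so a positive solution exists. The
difference of two positive solutions $\ell_1,\ell_2$ is annihilated by
the positive definite operator $1-\Delta+2F/(\ell_1\ell_2)$, and hence is
zero. The condition in (iii) holds because $F\ge0$. Averaging
(\ref{throat}), with and without a factor $\ell$, gives
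\[
\langle\ell^2+|d\ell|^2\rangle=\langle2F\rangle,\qquad
\langle\ell\rangle=\langle2F/\ell\rangle .
\]
The Cauchy-Schwarz inequality turns these into the upper and the lower
bound of (\ref{sharp}), respectively. Equality in the upper bound forces
$d\ell=0$. Equality in the lower bound forces $\ell^2=2F$, and then
$\Delta\ell=0$. In both cases $F$ is constant. Conversely, constant $F$
gives $\ell=\sqrt{2F}$. This completes the proof of (B).

The results of Ref.~[4] are the case $a=1$. For $\gamma<1$ one has
$F=-3$, so the area shrinks to zero and there is no throat. For
$\gamma>1$ one has $F=3$ and $L\approx\sqrt{6Ml_P}$. The limiting
coefficient is thus $\sqrt6\approx2.45$, slightly below the value $2.51$
quoted there. For the Sun, $\eps\approx7\times10^{-20}$ and
$\sqrt{Ml_P}\approx1.5\times10^{-16}$~m.

A varying profile brings three new effects. First, $F$ changes sign
whenever $a$ does. The collapsing and the expanding singularity, which in
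Ref.~[4] belong to different values of $\omega$, are then neighbouring
patches of one surface.

Second, the throat responds nonlocally, through the operator $1-\Delta$
that also governs shock waves on the horizon [18]. In case (iv) it stays
a distance of order $\sqrt{Ml_P}$ from the singular surface even where
$F$ vanishes. Linearizing (\ref{throat}) about a constant shows that a
ripple of degree $j$ is reduced by the factor $2/(j^2+j+2)$ relative to
the pointwise formula $\ell=\sqrt{2F}$.

Third, a throat needs no net scalar charge. Take $\sigma=-1$ and
$a=\kappa\hat a$, with $\langle\hat a\rangle=0$ and
$\hat a\not\equiv0$. Then $\ell/\kappa$ has to solve (\ref{throat}) with
$F$ replaced by $\hat a^2+2\hat a/\kappa$. For $\kappa=\infty$ this is
case (iv). By the implicit function theorem the solution persists, with
positive linearization, for large finite $\kappa$, and (iii) applies. The
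resulting space-time has a throat enclosing singularities of both kinds,
yet it agrees with the Schwarzschild solution through order $1/r$.

These are statements about classical static solutions with analytic
profiles. The exponent in (\ref{small}) is not claimed to be optimal, (B)
is asymptotic in $l_P/M$ at fixed $a$, and dynamical stability is not
addressed. We also note from (\ref{R}) that the scalar curvature at the
throat tends to $\sigma a^2/(\ell M)^2$, far below the Planck scale. The
replacement of the horizon by a layer of thickness $\sqrt{Ml_P}$ is thus
an effect of the classical nonlinear equations, and it does not depend on
spherical symmetry.

\end{document}
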